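# Spatio-temporal correlations in models of collective motion with a rearranging interaction network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatio-temporal correlations have been proposed as a way to tell inertial from non-inertial flocks: the dynamical exponent should be $z=1$ in the inertial spin model and $z=2$ in the Vicsek model. The theory behind this test freezes the interaction network. Here we let the network move. For spin waves carried by particles that exchange places on a lattice, we compute the correlation function exactly at every size, momentum and exchange rate. The Vicsek model keeps $z=2$. The inertial model is heated by the exchanges, and has a stationary state only above a critical friction, which we determine. This sets a largest size for which $z=1$ can be observed. A spin-conserving friction removes the limit and gives $z=1$ exactly. We then show that the heating is not an artifact of the spin-wave expansion. In the nonlinear, self-propelled inertial model, with any nonzero positional noise and bounded density fluctuations, a large flock loses its mean velocity as the friction goes to zero.

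## I. Introduction

An animal group can react as a whole only if a change in behaviour travels quickly from one member to the others. In starling flocks, turns propagate linearly and with little damping [1]. The Vicsek model (VM) [2] does not reproduce this, and the inertial spin model (ISM) was introduced to account for it [1,3].

Collective turns are rarely recorded, so it is useful to detect inertia from spontaneous fluctuations. Cavagna *et al.* [4] proposed to do so through the finite-size scaling of the velocity correlation $C(k,t)$. Their simulations of the ordered phase gave $z\simeq2.13$ for the VM and $z\simeq1.15$ for the ISM. Their theory gave $z=2$ and $z=1$ under three approximations: fixed network, spin waves and continuous space. They expected the first to fail beyond a length $l^\star$, which they left undetermined.

Later work has not settled this point. Starling flocks are known to change neighbours slowly compared with local relaxation [5]. Continuum theories couple the spin to the density [6–8]. A recent theory of finite Vicsek flocks replaces the moving network by its average [9]. An ISM with spin-conserving friction shows spin waves in self-propelled simulations, but the corresponding calculation is again done on a fixed network [10]. None of these approaches follows the energy that a change of neighbours gives to the spins.

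We show here that this energy decides when the test of Ref. [4] can work. On a fixed network, $z=1$ can be seen at any size by lowering the friction. On a moving network the friction cannot be lowered at will. We first obtain $C(k,t)$, the critical friction and $l^\star$ exactly in a lattice model, keeping only the spin-wave approximation. We then drop that approximation too, and prove that the low-friction limit of the self-propelled ISM does not flock.

Several ingredients are borrowed. Random stirring is a standard model of mixing [11], and closed covariance equations are familiar from harmonic lattices with energy-conserving exchange noise [12]. Random modulation is known to destabilize a single oscillator [13], and periodic modulation of the couplings can destabilize second-order consensus [14]. The use of entropy production to constrain stationary states follows Refs. [15,16]. To our knowledge the thresholds, the correlation functions and the nonlinear bound given below are new.

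Section II defines the lattice models and Section III solves them. Section IV derives their finite-size scaling. Section V treats the nonlinear self-propelled model, and Section VI gives our conclusions. Two proofs are placed in the Appendices.

## II. Two models of collective motion on a moving network

### A. The exchange lattice

We place $N=L^3$ particles, one per site, on a periodic cubic lattice of unit spacing, with $L\ge3$. The lattice represents the frame moving with the flock. Each pair of nearest neighbours swaps places at rate $\kappa>0$, independently of everything else, and each particle carries its internal state along. The case $\kappa=0$ is the fixed network.

The state of a particle includes its phase $\varphi$, one of the two small angles between its velocity and that of the flock. The two angles obey the same equations, so we follow only one. The lattice Laplacian $\nabla^2$ has eigenvalues $-\lambda$, with

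$$\lambda=2\sum_{\alpha=1}^3(1-\cos k_\alpha)\simeq k^2 .$$

The mode $k=0$ does not act on the others and is removed from connected correlations. We write $\overline f=N^{-1}\sum_{k\neq0}f_k$, so that $\overline\lambda=6$ and $\overline{\lambda^2}=42$. By a *stationary state* of a lattice model we mean a stationary distribution of the modes $k\ne0$ with finite second moments.

### B. Non-inertial dynamics: the Vicsek model

Between swaps, the phase at site $i$ obeys

$$\eta\,\dot\varphi_i=J\nabla^2\varphi_i+\zeta_i ,\tag{1}$$

where $\eta$ is the friction, $J$ is the alignment strength, and the $\zeta_i$ are independent white noises of variance $2\eta T$.

### C. Inertial dynamics: the inertial spin model

Each particle now also carries a spin $\chi p$, where $\chi$ is the behavioural inertia. Between swaps,

$$\dot\varphi_i=p_i,\qquad \dot p_i=c^2\nabla^2\varphi_i-2\gamma p_i+2\nu\nabla^2p_i+\xi_i .\tag{2}$$

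Here $c=\sqrt{J/\chi}$ is the speed of second sound. Mode $k$ has damping $\Gamma=\gamma+\nu\lambda$ and white noise of variance $4\Gamma\theta$, with $\theta=T/\chi$. We study two cases:

- *Ordinary friction*: $\gamma=\eta/2\chi>0$ and $\nu=0$. This is the model of Ref. [4].
- *Conserved friction*: $\gamma=0$ and $\nu>0$. This is the thermostat of Ref. [10].

It is easy to see why the two dynamics may respond differently to swaps. A swap preserves $\sum_i\varphi_i^2$, which the Vicsek alignment decreases, so Eq. (1) is always stable. The inertial alignment conserves an energy instead, and a swap tends to raise that energy, because it puts a particle next to others with which it is less aligned.

## III. The spatio-temporal correlation function

### A. Closed equations for the correlation

Let $\varphi_k=N^{-1/2}\sum_ie^{-ik\cdot r_i}\varphi_i$, and define

$$C(k,t)=\langle\varphi_k(t)\varphi_{-k}(0)\rangle,\qquad C_0(k)=C(k,0),\qquad\hat C=C/C_0 ,$$

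for $t\ge0$. As in Ref. [4], each particle is counted at the position it occupies at the time of observation.

Call $X_i$ the state at site $i$, that is $\varphi_i$ or $(\varphi_i,p_i)^{\sf T}$. A swap across the bond $(i,j)$ changes $X_k$ by

$$N^{-1/2}\,(X_j-X_i)\,(e^{-ik\cdot r_i}-e^{-ik\cdot r_j}).$$

Summing over bonds, the swaps give $X_k$ a mean drift $-\mu X_k$, where $\mu=\kappa\lambda$. The squares of the jumps add a source to the covariance $Q_k=\langle X_kX_k^\dagger\rangle$. In a state with the symmetries of the lattice, $Q_k$ is real and this source equals $\mu M$, where

$$M=\langle(X_j-X_i)(X_j-X_i)^{\sf T}\rangle=\tfrac13\,\overline{\lambda Q}\tag{3}$$

is the covariance across a bond. The first and second moments therefore close with no approximation. Averaging a stationary state over the lattice symmetries gives another stationary state, so the symmetry assumption costs nothing.

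### B. Non-inertial case

For Eq. (1), stationarity requires

$$2(\kappa+J/\eta)\lambda\,C_0=\kappa\lambda M+2T/\eta .$$

Averaging over $k$ gives $M=T'/3J$, with $T'=T(1-1/N)$. Hence

$$C^{\rm VM}(k,t)=\left[\frac{T}{(J+\eta\kappa)\lambda}+\frac{\eta\kappa\,T'}{6J(J+\eta\kappa)}\right]e^{-(\kappa+J/\eta)\lambda t}.\tag{4}$$

The decay is a single exponential, with $z=2$ at every exchange rate.

### C. Inertial case

The mean drift of $X_k$ is now $A_kX_k$, and we name the entries of $Q_k$ as follows:

$$A_k=\begin{pmatrix}-\mu&1\\-c^2\lambda&-2\Gamma-\mu\end{pmatrix},\qquad Q_k=\begin{pmatrix}C_0&b\\ b&g\end{pmatrix}.$$

Set $\sigma=\Gamma+\mu$ and $\Omega^2=c^2\lambda-\Gamma^2$. Since $(A_k+\sigma)^2=-\Omega^2$, the correlation $C=(e^{A_kt}Q_k)_{11}$ is

$$\hat C^{\rm ISM}(k,t)=e^{-\sigma t}\left[\cos\Omega t+(\Gamma+y)\frac{\sin\Omega t}{\Omega}\right],\qquad y=\frac{b}{C_0}.\tag{5}$$

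For $\kappa=0$ and $\nu=0$ one has $y=0$, and Eq. (5) is the lattice version of the formula of Ref. [4].

It remains to find $Q_k$, and to decide whether it exists. Stationarity requires

$$\begin{aligned}
0&=-2\mu C_0+2b+\mu M_{11},\\
0&=g-c^2\lambda C_0-2\sigma b+\mu M_{12},\\
0&=-2c^2\lambda b-2(2\Gamma+\mu)g+\mu M_{22}+4\Gamma\theta .
\end{aligned}\tag{6}$$

We solve the first two equations for $C_0$ and $g$ and substitute in the third. This gives

$$C_0=\frac{M_{11}}2+\frac b\mu,\qquad b=\kappa\,\frac{4\Gamma\theta+\mu M_{22}-\lambda(2\Gamma+\mu)Y}{4\sigma\Pi},\tag{7}$$

where $\Pi=c^2+\kappa(2\Gamma+\mu)$ and $Y=c^2M_{11}-2\kappa M_{12}$. Averaging Eqs. (6) over $k$ and using Eq. (3) gives three sum rules,

$$\overline b=0,\qquad\overline g=3c^2M_{11}+2\,\overline{\Gamma b},\qquad 3c^2M_{12}=2\,\overline{\Gamma(\theta-g)} .\tag{8}$$

### D. Ordinary friction

Let $\theta_*=\overline g$, so that $\chi\theta_*$ is the kinetic temperature of the spins, and let $\theta'=T'/\chi$. For $\Gamma=\gamma$ the sum rules give

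$$M_{11}=\frac{\theta_*}{3c^2},\qquad M_{12}=-\frac{2\gamma(\theta_*-\theta')}{3c^2}.\tag{9}$$

The numerator of $b$ in Eq. (7) is $4\gamma\theta+S\lambda-\kappa Y\lambda^2$, with $S=\kappa M_{22}-2\gamma Y$. Define

$$K_n=\overline{\lambda^n/\sigma\Pi},\qquad U=\frac{K_0K_2}{K_1}-K_1,\qquad V=K_3-\frac{K_2^2}{K_1}.$$

Both $U$ and $V$ are positive by the Cauchy–Schwarz inequality. The conditions $\overline b=0$ and $\overline{\lambda b}=3M_{12}$ read

$$4\gamma\theta K_0+SK_1-\kappa YK_2=0,\qquad\frac\kappa4\,(4\gamma\theta K_1+SK_2-\kappa YK_3)=3M_{12}.\tag{10}$$

Eliminating $S$ gives $2\gamma(\theta_*-\theta')/c^2=\kappa\gamma\theta U+\kappa^2YV/4$. Inserting $Y$ from Eq. (9), we arrive at

$$(1-R)\,\theta_*=\Big(1-\frac{\kappa^3V}6\Big)\theta'+\frac{\kappa c^2U}2\,\theta ,\tag{11}$$

where $R=\kappa^2V(c^2+4\gamma\kappa)/24\gamma$. Since $V$ is the minimum of a quadratic in one variable,

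$$R=\frac{\kappa^2}{24}\Big(4\kappa+\frac{c^2}\gamma\Big)\min_x\ \overline{\left[\frac{\lambda(\lambda-x)^2}{(\gamma+\kappa\lambda)(c^2+2\gamma\kappa+\kappa^2\lambda)}\right]}.\tag{12}$$

Choosing $x=0$ shows that $\kappa^3V<\overline\lambda=6$. The right-hand side of Eq. (11) is therefore positive, and a stationary state requires $R<1$. Appendix A proves the converse. Equation (12) also shows that $R$ decreases strictly from $\infty$ to $0$ as $\gamma$ grows.

**Result 1.** *With ordinary friction, the inertial model has a stationary state if and only if $\gamma>\gamma_c$, where $\gamma_c>0$ is the unique root of $R=1$. Its correlation function is given by Eqs. (5), (7) and (9)–(11). The spin temperature diverges as $\gamma$ decreases to $\gamma_c$.*

The threshold does not depend on $T$, so reducing the noise does not remove the instability. It also survives at large sizes. For $L\to\infty$ the sums in Eq. (12) converge to integrals with the same monotonicity and the same limits in $\gamma$. Hence $\gamma_c$ converges to a positive value $\gamma_c^\infty$.

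This value is explicit in two regimes. Let $G(\alpha)=\overline{1/(\alpha+\lambda)}$ at $L=\infty$, so that $G(0)=0.2527\ldots$ is Watson's integral [17].

*Slow exchange, $\kappa/c\to0$.* Put $\gamma=\alpha\kappa$ and $I_n=\overline{\lambda^n/(\alpha+\lambda)}$. The condition $R=1$ becomes $I_3-I_2^2/I_1=24\alpha$. We have $I_1=1-\alpha G$, $I_2=6-\alpha I_1$ and $I_3=42-\alpha I_2$, so it reduces to

$$[1-\alpha G(\alpha)]\,(7-3\alpha)=6 .$$

The bounds $1/(6+\alpha)<G(\alpha)<G(0)$ locate the root $\alpha_c$:

$$\gamma_c^\infty\simeq\alpha_c\,\kappa,\qquad0.21<\alpha_c<0.25 .\tag{13}$$

*Fast exchange, $\kappa/c\to\infty$.* Put $\gamma=\beta c^2/\kappa$. Then $\kappa^3V\to6-1/G(0)$ and $R\to[6-1/G(0)](1+4\beta)/24\beta$, which gives

$$\gamma_c^\infty\simeq\frac{6G(0)-1}4\,\frac{c^2}\kappa\approx0.129\,\frac{c^2}\kappa .\tag{14}$$

### E. Conserved friction

For $\Gamma=\nu\lambda$, Eq. (7) becomes

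$$b=\kappa\,\frac{S'-(2\nu+\kappa)Y\lambda}{4(\nu+\kappa)\Pi},\qquad S'=\kappa M_{22}+4\nu\theta ,\tag{15}$$

with $\Pi=c^2+\kappa(2\nu+\kappa)\lambda$. Let $P_n=\overline{\lambda^n/\Pi}$ and $B=P_0P_2/P_1-P_1>0$. The conditions $\overline b=0$ and $\overline{\lambda b}=3M_{12}$, together with the last sum rule, give

$$(2\nu+\kappa)Y=\frac{P_0}{P_1}S',\qquad M_{12}=-\frac{\kappa BS'}{12(\nu+\kappa)},\qquad M_{22}=2\theta-\frac{c^2M_{12}}{2\nu}.\tag{16}$$

Substituting in the definition of $S'$, we find

$$(1-R')\,S'=2(2\nu+\kappa)\theta,\qquad R'=\frac{\kappa^2c^2B}{24\,\nu(\nu+\kappa)} .\tag{17}$$

Since $S'>0$, a stationary state requires $R'<1$. The converse is again in Appendix A. Moreover $c^2P_0\le1$ and $P_2/P_1\le12$, so $R'\le\kappa^2/[2\nu(\nu+\kappa)]$.

**Result 2.** *With conserved friction, the inertial model has a stationary state if and only if $R'<1$. In particular it has one for every $L$ and $c$ when $\nu\ge\kappa/2$. Its correlation function is given by Eqs. (5), (7) and (15)–(17).*

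For $L=\infty$ and slow exchange, $c^2B\to1$ and the threshold is $\nu/\kappa=(\sqrt{7/6}-1)/2\approx0.040$.

## IV. Finite size scaling

### A. Static correlation

Fix the parameters strictly inside the stable region of the infinite system. Then $M$ stays bounded as $L\to\infty$, and Eq. (7) gives $C_0\propto k^{-2}$ at small $k$ for both frictions. With ordinary friction,

$$C_0=\frac{T}{(J+\eta\kappa)\lambda}+O(1),$$

which has the same leading term as the Vicsek result (4).

The two static correlations are nevertheless different, whereas on a fixed network they coincide. Equation (11) can be rewritten as

$$(1-R)(\theta_*-\theta')=\frac{\kappa^2c^2V}{24\gamma}\,\theta'+\frac{\kappa c^2U}{2}\,\theta>0 .$$

The mean square angle between neighbours is thus $\chi\theta_*/3J$ in the ISM, strictly above the Vicsek value $T'/3J$.

### B. The lowest mode

The method of Ref. [4] follows the correlation at a momentum of order $1/L$. On the periodic lattice we take $k_1=2\pi/L$ along an axis, with $\lambda_1=4\sin^2(\pi/L)$. In every stationary state, however close to the threshold,

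$$0<y<\kappa\lambda_1\qquad\text{at }k=k_1.\tag{18}$$

To see this, note that $Y>0$. For ordinary friction this follows from Eq. (9) and $\theta_*>\theta'$, and for conserved friction from Eq. (16). In both cases the numerator of $b$, as a function of $\lambda>0$, changes sign exactly once, from positive to negative. Since $\overline b=0$, we must have $b>0$ at the smallest eigenvalue $\lambda_1$. Equation (18) then follows from $C_0=M_{11}/2+b/\mu$.

### C. Dynamical correlation: ordinary friction

The lowest mode oscillates only if $\gamma<c\sqrt{\lambda_1}<2\pi c/L$, while a stationary state needs $\gamma>\gamma_c$. Oscillations therefore require

$$L<l^\star\equiv\frac{2\pi c}{\gamma_c}.\tag{19}$$

For slow exchange, Eq. (13) places $l^\star$ between $25\,c/\kappa$ and $30\,c/\kappa$. If $1\ll L\ll l^\star$ we can choose $\gamma_c<\gamma\ll c/L$. Equations (5) and (18) then give $\hat C\simeq\cos(ck_1t)$ on times of order $L/c$. This is the $z=1$ regime of Ref. [4]. It can be wide, since $l^\star$ is at least 150 times the distance $c/6\kappa$ that a signal covers between two moves of a particle.

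Fast exchange lowers $\gamma_c$, but it does not restore propagation. At every momentum $\Omega/\sigma\le c/(2\sqrt{\gamma\kappa})$, and by Eq. (14) this is smaller than $1.4$ in that limit.

Now fix $c$ and $\kappa$ and let $L$ grow, allowing $\gamma$ to depend on $L$ in any way compatible with stationarity. Eventually $\gamma>\gamma_c^\infty/2$, so that $|\Omega|=\sqrt{\gamma^2-c^2\lambda_1}$ and Eq. (5) is a sum of two real exponentials. Their amplitudes are $\frac12[1\pm(\gamma+y)/|\Omega|]$, which by Eq. (18) equal $1+O(L^{-2})$ and $O(L^{-2})$. The slow rate is

$$\sigma-|\Omega|=\Big(\kappa+\frac{c^2}{2\gamma}\Big)\lambda_1\,[1+O(L^{-2})].$$

Since $c^2/2\gamma=J/\eta$, this is the Vicsek rate of Eq. (4). We conclude that

$$\sup_{t\ge0}\big|\hat C^{\rm ISM}(k_1,t)-\hat C^{\rm VM}(k_1,t)\big|=O(L^{-2}),\tag{20}$$

*uniformly over all frictions for which a stationary state exists.* The asymptotic exponent is $z=2$, and no tuning of the friction can change it.

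### D. Dynamical correlation: conserved friction

Here $\sigma=(\nu+\kappa)\lambda_1$ and $\Omega=c\sqrt{\lambda_1}+O(L^{-3})$. By Eq. (18), $(\Gamma+y)/\Omega=O(L^{-1})$. For fixed parameters in the stable region, it follows that

$$\sup_{t\ge0}\Big|\hat C^{\rm ISM}(k_1,t)-e^{-(\nu+\kappa)\lambda_1t}\cos\big(c\sqrt{\lambda_1}\,t\big)\Big|=O(L^{-1}).\tag{21}$$

The curves collapse with $z=1$ exactly, and the number of visible oscillations grows in proportion to $L$. The exchanges add to the damping but leave the speed unchanged. Conserved friction succeeds because it can absorb the heat at short wavelengths without overdamping the long ones.

### E. Summary of the method

Within these models, the test of Ref. [4] should be read as follows.

1. A collapse with $z=1$ indicates inertia. If the friction is ordinary, it also implies $L<l^\star$.
2. A collapse with $z=2$ does not exclude inertia, however small the friction.
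3. The two dynamics can still be separated at a single size. The combination $\hat C(k_1,t)^2-\hat C(k_1,2t)$ vanishes identically for the VM, while Eq. (5) gives

$$\hat C(k_1,t)^2-\hat C(k_1,2t)=e^{-2\sigma t}\,\frac{\sin^2\Omega t}{\Omega^2}\,\big(c^2\lambda_1+2\Gamma y+y^2\big).\tag{22}$$

By Eq. (18), this is positive at all $t>0$ except the zeros of $\sin\Omega t$, for every size and exchange rate. It is small when $L\gg l^\star$, as Eq. (20) requires. Like the short-time test of Ref. [18], it uses the shape of the correlation and not its time scale.

## V. Beyond the spin-wave theory

One may suspect that the instability comes from the linearization, or from the abrupt swaps. We therefore turn to the full ISM with self-propulsion in continuous space, and use units in which $\chi$ and the interaction range equal one:

$$\begin{aligned}
\dot{\mathbf r}_i&=v_0\mathbf u_i+\sqrt{2D}\,\boldsymbol\xi_i,\qquad\dot{\mathbf u}_i=\mathbf s_i\times\mathbf u_i,\\
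\dot{\mathbf s}_i&=J\sum_jn(\mathbf r_j-\mathbf r_i)\,\mathbf u_i\times\mathbf u_j-2\gamma\,\mathbf s_i+\sqrt{4\gamma T}\;\mathbf u_i\times\boldsymbol\zeta_i .
\end{aligned}\tag{23}$$

Here $|\mathbf u_i|=1$, $\mathbf u_i\cdot\mathbf s_i=0$, and $\boldsymbol\xi_i,\boldsymbol\zeta_i$ are independent unit white noises. The $N=\rho L^3$ particles move in a periodic cube of side $L\ge8$. The metric kernel $n$ is smooth, with $0\le n\le1$, $n=1$ for $r\le1/2$ and $n=0$ for $r\ge1$. Our bounds do not depend on how steep it is.

The only term added to the equations of Ref. [4] is the positional noise, whose strength $D>0$ can be arbitrarily small. Stationary states exist, since the torques are bounded and the friction confines the spins. Let $m_i\ge1$ be the number of particles within unit distance of $i$, including $i$ itself.

**Result 3.** *Let $J,T,D>0$ and $0<\gamma\le1$. In any stationary state of Eq. (23) with $N^{-1}\sum_i\langle m_i^4\rangle\le Z$,*

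$$\delta\equiv\frac1N\sum_i\Big\langle\frac1{(1+|\mathbf s_i|^2)^2}\Big\rangle\le C\,\big(\gamma^{1/64}+N^{-1/2}\big),\tag{24}$$

*and, for every time window $\tau>0$,*

$$\Big\langle\Big|\frac1\tau\int_0^\tau\!dt\;\frac1N\sum_i\mathbf u_i(t)\Big|\Big\rangle\le C_\tau\,\delta^{1/6}.\tag{25}$$

*The constant $C$ depends only on $J,T,v_0,D,\rho$ and $Z$, and $C_\tau$ depends in addition on $\tau$.*

The proof is in Appendix B. Its idea is that weak friction removes little entropy, so the positional noise must leave the local arrangement of the particles almost random. Each particle then meets neighbours that are no better aligned with it than more distant ones, and the resulting torques are incompatible with a bounded spin. The exponents are not meant to be sharp.

The underdamped condition of Ref. [4] is $\gamma\ll c/L$. Imposing it for growing $L$, with the other parameters fixed, sends $\gamma\to0$ and $N\to\infty$. Result 3 then leaves two possibilities. Either the fourth moment of the number of neighbours diverges, or almost all spins diverge and the mean velocity of the group vanishes over any fixed time window. In neither case do we have an ordered flock with bounded density fluctuations.

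## VI. Conclusions

We have computed spatio-temporal correlations of the Vicsek and inertial spin models without freezing or averaging the interaction network. On the exchange lattice the solution is exact. It recovers the two exponents of Ref. [4] and determines the length $l^\star$ that limits the inertial one. Below the critical friction the correlation function is not merely corrected: it ceases to exist. With conserved friction, $z=1$ holds at arbitrarily large sizes. This gives the model of Ref. [10] a role that is invisible on a fixed network, where lowering the ordinary friction works equally well.

The limits of these results should be stated. On the exchange lattice the density is uniform and the swaps do not depend on the headings. First sound and the Toner–Tu nonlinearities [19] are therefore absent, and the exponents of Section IV are not claimed for the hydrodynamic limit of self-propelled flocks. Result 3 does include self-propulsion and all nonlinearities, but it needs metric interactions and $D>0$, and it gives neither a sharp threshold nor a value of $z$. Extending it to $D=0$ and to topological interactions remains open.

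## Appendix A: Existence of the stationary state

We show that $R<1$, or $R'<1$, is sufficient. Fix $L$ and $c$. Each $A_k$ with $k\ne0$ has negative trace and positive determinant, so we can define a linear map on symmetric $2\times2$ matrices,

$$\mathcal TM=\frac\kappa3\;\overline{\lambda^2\int_0^\infty dt\;e^{A_kt}Me^{A_k^{\sf T}t}}\;.$$

It preserves positive semidefinite matrices. Its spectral radius $r$ is continuous in the parameters, and $r\to0$ when $\kappa\to0$ at fixed friction.

*If $r<1$, a stationary state exists.* Switch off the thermal noise. Averaging the initial condition over lattice symmetries does not change $\sum_k\operatorname{tr}Q_k(t)$, so we may assume that

$$\dot Q_k=A_kQ_k+Q_kA_k^{\sf T}+\mu M(t).$$

Iterating the integral form of this equation gives $\int_0^\infty M\,dt=\sum_{n\ge0}\mathcal T^nM^{(0)}<\infty$, where $M^{(0)}$ is the contribution of the initial condition. The $Q_k(t)$ are then integrable. They solve a finite linear system with constant coefficients, so they decay exponentially.

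It follows that two solutions driven by the same noise and the same swaps approach each other exponentially in mean square. Starting the dynamics in the remote past then yields a stationary state. It is unique, and hence symmetric.

*The value $r=1$ forces $R=1$, or $R'=1$.* By the Perron–Frobenius theorem for cones [20], there is a nonzero $M\ge0$ with $\mathcal TM=M$. This provides a solution of Eqs. (3) and (6) with $\theta=0$. The off-diagonal entries of $A_k$ are nonzero, so for each coordinate vector $e$ the vectors $e^{A_k^{\sf T}t}e$ span the plane. Hence $M_{11}>0$ and $M_{22}>0$. Equation (11) now reads $(1-R)\,3c^2M_{11}=0$, and Eq. (17) reads $(1-R')\,\kappa M_{22}=0$.

*The regions $R<1$ and $R'<1$ are connected.* The first is the region $\gamma>\gamma_c(\kappa)$ above the graph of a continuous function. For the second, use the coordinates $q=\nu/\kappa$ and $x=\kappa(2\nu+\kappa)/c^2$. The product $c^2B$ depends only on $x$, and $R'=c^2B/[24q(1+q)]$. So this region also lies above a continuous graph.

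Both regions contain points with fixed friction and arbitrarily small $\kappa$, where $r<1$. Since $r$ never equals $1$ in them, $r<1$ throughout.

## Appendix B: Proof of Result 3

Let $\mathcal L$ be the generator of Eq. (23). Derivatives in $\mathbf s_i$ are taken in the plane orthogonal to $\mathbf u_i$. Put $\varepsilon^2=4\gamma/D$. We may assume $\varepsilon\le1$, since otherwise Eq. (24) is trivial. Constants $C$ have the dependence stated in Result 3. We write $\mathbf r_{ij}=\mathbf r_j-\mathbf r_i$, $n_{ij}=n(\mathbf r_{ij})$ and

$$\langle\!\langle E_{ij}\rangle\!\rangle=\frac1N\sum_{i\ne j}\langle E_{ij}\rangle .$$

### 1. Counting neighbours

Let $m_i(\ell)$ count the particles within distance $\ell\ge1$ of $i$. Divide the box into cubes of side between $1/4$ and $1/2$, with occupation numbers $N_a$. For $1\le q\le4$ we have $\sum_aN_a^{q+1}\le\sum_im_i^q$. A ball of radius $\ell$ meets at most $C\ell^3$ cubes, so Hölder's inequality gives

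$$\frac1N\sum_i\langle m_i(\ell)^q\rangle\le C\ell^{3q}.\tag{B1}$$

All the sums over neighbours below are bounded using this estimate.

### 2. Entropy balance

The noise acts on $\mathbf r_i$ and $\mathbf s_i$, and its commutators with the drift generate the rotations of $\mathbf u_i$. By Hörmander's theorem [21], a stationary state has a smooth density $f$ with respect to the Liouville measure. Every part of the drift preserves this measure except the friction, whose divergence is $-4\gamma N$. For any smooth function $\beta$, the equation $\mathcal L^\dagger f=0$ therefore implies

$$\mathcal L^\dagger\beta(f)=\beta''(f)\sum_i\big(D|\nabla_{\mathbf r_i}f|^2+2\gamma T|\nabla_{\mathbf s_i}f|^2\big)-4\gamma N\,[f\beta'(f)-\beta(f)].$$

Choose $\beta(0)=\beta'(0)=0$ and $\beta''(x)=\omega(x)/x$, where $0\le\omega\le1$ is smooth with compact support in $(0,\infty)$. Then $0\le f\beta'-\beta\le f$, and $\beta(f)$ is at most a constant times $f$.

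Let $\vartheta$ be a smooth nonincreasing cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\vartheta_i=\vartheta(|\mathbf s_i|/\Lambda)$. Integrate the identity against $\prod_i\vartheta_i$. As $\Lambda\to\infty$ at fixed $N$, the function $\mathcal L\prod_i\vartheta_i$ stays bounded and tends to zero pointwise, so the left-hand side vanishes. Letting $\omega$ increase to $1$, we obtain

$$\frac1N\sum_i\int\frac{|\nabla_{\mathbf r_i}f|^2}f\le\varepsilon^2,\qquad\frac1N\sum_i\int\frac{|\nabla_{\mathbf s_i}f|^2}f\le\frac2T .$$

Let $\boldsymbol\Xi_{ij}$ be smooth bounded vector fields with bounded divergence, and define $\|\boldsymbol\Xi\|^2=N^{-1}\sum_j\langle|\sum_{i\ne j}\boldsymbol\Xi_{ij}|^2\rangle$. Integration by parts and the Cauchy–Schwarz inequality give

$$\big|\langle\!\langle\nabla_{\mathbf r_j}\!\cdot\boldsymbol\Xi_{ij}\rangle\!\rangle\big|\le\varepsilon\|\boldsymbol\Xi\|,\qquad\big|\langle\!\langle\nabla_{\mathbf s_j}\!\cdot\boldsymbol\Xi_{ij}\rangle\!\rangle\big|\le\sqrt{2/T}\,\|\boldsymbol\Xi\|.\tag{B2}$$

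### 3. Neighbours with bounded spins exert small torques

Define

$$\mathbf F_{ij}=\mathbf u_i\times\mathbf u_j,\qquad W_i=(1+|\mathbf s_i|^2)^{-2},\qquad\boldsymbol\Psi(\mathbf s)=\frac{\mathbf s}{\sqrt{1+|\mathbf s|^2}} .$$

The Jacobian of $\boldsymbol\Psi$ is at least $(1+|\mathbf s|^2)^{-3/2}$ times the identity. The time derivative of $\mathbf F_{ij}$ is

$$\dot{\mathbf F}_{ij}=(\mathbf s_i\times\mathbf u_i)\times\mathbf u_j+\mathbf u_i\times(\mathbf s_j\times\mathbf u_j),$$

whose modulus is at most $|\mathbf s_i|+|\mathbf s_j|$.

Take a smooth radial function $h$, supported in $r\le2$, with $h=1$ for $r\le1$ and $\int h=0$. It is the divergence of a smooth radial field with the same support. For $\Lambda\ge1$, stationarity gives

$$\big\langle\!\big\langle\mathcal L\big[h(\mathbf r_{ij})\,\mathbf F_{ij}\cdot\boldsymbol\Psi(\mathbf s_i)\,\vartheta_i\vartheta_j\big]\big\rangle\!\big\rangle=0 .$$

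We sort the terms into four groups.

(a) The motion of $\mathbf r_i$ and $\mathbf r_j$, the rotation of $\mathbf u_i$ and $\mathbf u_j$, and the torques on $i$ from particles other than $j$. Each such term is $h$, $\nabla h$ or $\nabla^2h$ multiplied by a factor that does not depend on $\mathbf r_j$ and is bounded by $C(\Lambda+m_i)$. It is therefore a divergence in $\mathbf r_j$ of a field with $|\sum_i\boldsymbol\Xi_{ij}|\le C\Lambda\,m_j(3)^2$. By Eqs. (B1) and (B2), these terms contribute at most $C\varepsilon\Lambda$.

(b) Friction and spin noise. They contribute at most $C\gamma\le C\varepsilon^2$.

(c) Torques acting on $\vartheta_j$, and the torque from $j$ acting on $\vartheta_i$. They contribute at most $C/\Lambda$.

(d) The torque from $j$ acting on $\boldsymbol\Psi(\mathbf s_i)$. Since $hn=n$, this term is at least $Jn_{ij}\vartheta_i\vartheta_j(1+|\mathbf s_i|^2)^{-3/2}|\mathbf F_{ij}|^2$.

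We also have $W_iW_j\le\vartheta_i\vartheta_j(1+|\mathbf s_i|^2)^{-3/2}+\Lambda^{-4}$. Choosing $\Lambda=\varepsilon^{-1/2}$ gives

$$\langle\!\langle n_{ij}W_iW_j|\mathbf F_{ij}|^2\rangle\!\rangle\le C\varepsilon^{1/2}.\tag{B3}$$

### 4. These torques also vary slowly

Let $h_1=\psi*\psi$, where $\psi\ge0$ is smooth, radial, supported in $r\le1/4$ and of unit integral. Then $n=1$ on the support of $h_1$. Apply stationarity to the bounded function $h_1(\mathbf r_{ij})W_iW_j\,\mathbf F_{ij}\cdot\dot{\mathbf F}_{ij}$.

Differentiating the factor $\mathbf F_{ij}$ gives $h_1W_iW_j|\dot{\mathbf F}_{ij}|^2$. Every other term retains the factor $\mathbf F_{ij}$. The first two derivatives of $W$, as well as $\mathbf s\cdot\nabla W$, are bounded by $CW$. Each of the other terms is therefore at most

$$C\,n_{ij}W_iW_j\,|\mathbf F_{ij}|\,(m_i+m_j)\,(1+|\mathbf s_i|^2+|\mathbf s_j|^2).$$

Since $W_iW_j(1+|\mathbf s_i|^2+|\mathbf s_j|^2)^2\le1$, the Cauchy–Schwarz inequality and Eq. (B3) give

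$$\langle\!\langle h_1W_iW_j|\dot{\mathbf F}_{ij}|^2\rangle\!\rangle\le C\varepsilon^{1/4}.\tag{B4}$$

### 5. Such neighbours are rare

Thermal noise prevents $\dot{\mathbf F}_{ij}$ from being small with appreciable probability. To use this, let $\mathbf y_{ij}=\frac12\nabla_{\mathbf s_j}|\dot{\mathbf F}_{ij}|^2$. If $\mathbf e_1,\mathbf e_2$ is an orthonormal basis of the plane orthogonal to $\mathbf u_j$, then

$$|\mathbf y_{ij}|\le|\dot{\mathbf F}_{ij}|,\qquad\nabla_{\mathbf s_j}\!\cdot\mathbf y_{ij}=\sum_{\alpha=1}^2|\mathbf u_i\times\mathbf e_\alpha|^2=1+(\mathbf u_i\cdot\mathbf u_j)^2\ge1 .$$

With $\boldsymbol\Xi_{ij}=h_1W_iW_j\mathbf y_{ij}$, it follows that

$$\langle\!\langle h_1W_iW_j\rangle\!\rangle\le\langle\!\langle\nabla_{\mathbf s_j}\!\cdot\boldsymbol\Xi_{ij}\rangle\!\rangle+C\langle\!\langle h_1W_iW_j|\dot{\mathbf F}_{ij}|\rangle\!\rangle .$$

The last term is at most $C\varepsilon^{1/8}$ by Eq. (B4). For the first, put $E_j=\sum_{i\ne j}h_1W_iW_j|\dot{\mathbf F}_{ij}|^2$, which is at most $Cm_j$. Then

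$$\Big|\sum_{i\ne j}\boldsymbol\Xi_{ij}\Big|^2\le Cm_jE_j\le Cm_j^{3/2}E_j^{1/2},$$

so $\|\boldsymbol\Xi\|^2\le C\varepsilon^{1/8}$ by Eq. (B4). The second inequality in Eq. (B2) now yields

$$\langle\!\langle h_1W_iW_j\rangle\!\rangle\le C\varepsilon^{1/16}.\tag{B5}$$

### 6. From pairs to single particles

For $1\le\ell\le L/2$, let $h_\ell(\mathbf r)=\ell^{-3}h_1(\mathbf r/\ell)$. The difference $h_1-h_\ell$ is radial and has zero integral. It is the divergence of a smooth field supported in $r\le\ell/2$ and bounded uniformly in $\ell$. Equations (B1) and (B2) give

$$\big|\langle\!\langle(h_1-h_\ell)W_iW_j\rangle\!\rangle\big|\le C\varepsilon\ell^3 .$$

The Fourier coefficients of $h_\ell$ are nonnegative. Keeping only the zero mode,

$$\sum_{i,j}h_\ell(\mathbf r_{ij})W_iW_j\ge L^{-3}\Big(\sum_iW_i\Big)^2 .$$

The terms with $i=j$ add up to at most $CN\ell^{-3}$. Combining these estimates with Eq. (B5) and Jensen's inequality,

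$$\rho\,\delta^2\le C\big(\varepsilon^{1/16}+\varepsilon\ell^3+\ell^{-3}\big).$$

The choice $\ell^3=\min(\varepsilon^{-1/2},L^3/8)$ proves Eq. (24).

### 7. The mean velocity

For $a\ge1$, let $\mathbf g_i=-\,\mathbf s_i\times\mathbf u_i/(a^2+|\mathbf s_i|^2)$, so that $|\mathbf g_i|\le1/2a$. Since $\mathbf s_i\times(\mathbf s_i\times\mathbf u_i)=-|\mathbf s_i|^2\mathbf u_i$,

$$\mathcal L\mathbf g_i=\mathbf u_i-\frac{a^2}{a^2+|\mathbf s_i|^2}\,\mathbf u_i+O(m_i/a).$$

Integrate over $[0,\tau]$ with Itô's formula. The martingale term has variance at most $C\tau/a^4$, and $a^2/(a^2+|\mathbf s_i|^2)\le a^2W_i^{1/2}$. Averaging over particles, the left-hand side of Eq. (25) is at most $a^2\delta^{1/2}+C_\tau/a$. Taking $a=\delta^{-1/6}$ proves Eq. (25).
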